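# A Sharp Ergodicity Threshold for the Kob-Andersen Dynamics on Layered Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kob-Andersen dynamics on the random graph obtained by rewiring $M$ copies of the cubic lattice. Boccagna [1] conjectured that for $M>1$ it has a true critical density, which approaches the Bethe value as $M$ grows. We prove that the infinite system is instead ergodic at every density $\rho<1$, for every $M$. We also locate the transition in finite volume. On a torus of side $L$ the system passes from ergodic to almost completely frozen at $1-\rho=(\lambda_M+o(1))/\log\log L$, where $\lambda_M$ is given by an explicit transfer matrix of size $M+1$. The constant is strictly increasing in $M$, and $\lambda_M/M\to\frac12[\zeta(3)-\mathrm{Li}_3(1/3)]$. Three-neighbour bootstrap percolation on these graphs has the same sharp threshold.

## 1 Introduction

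In a dense liquid a particle can move only when the cage formed by its neighbours opens. The Kob-Andersen (KA) lattice gas [2] retains this mechanism alone, and its behaviour depends strongly on the underlying graph. Toninelli, Biroli and Fisher [3] showed that ergodicity breaks at a nontrivial density on Bethe lattices, but not on the cubic lattice.

To interpolate between the two cases, Boccagna [1] took $M$ cubic lattices and permuted their links at random. His multispin simulations gave an apparent critical density decreasing with $M$. He conjectured that it is a true transition point $\rho_c(M)$ for $M>1$, tending to the Bethe value as $M\to\infty$, and he left its dependence on $M$ open. The same graphs underlie the $M$-layer expansion [4]. Using that expansion, Rizzo [5] argued non-rigorously that the Bethe transition of bootstrap percolation is destroyed in finite dimension. That argument is local to the mean-field critical point and does not exclude a transition of another kind.

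Here we disprove the conjecture and determine the finite-size critical density, with its exact leading constant, for every $M$. Section 2 states the results and Section 3 studies the constant. Sections 4 and 5 treat the two sides of the threshold.

## 2 The Model

### 2.1 Dynamics on Layered Lattices

The *base* is $\mathbb Z^3$ or the torus $(\mathbb Z/L\mathbb Z)^3$. Over each base point lies a *fibre* of $M$ sites. The fibres of neighbouring points are joined by a uniform random permutation, independently for each base edge. The subgraph over a base set is its *lift*.

Each site is initially vacant with probability $q=1-\rho$, independently. We write $\mathbb P$ for the joint law of the graph and the configuration $\omega$. Let $\xi_x$ collect the occupation numbers over $x$ and the permutations on the three edges $\{x,x+e_i\}$. The variables $\xi_x$ are i.i.d.

As in [1], the connectivity is $6$ and the activation number is $m=3$. Equivalently, the swap of the occupation numbers at the ends of an edge is *legal* when each end has at least two vacant neighbours besides the other end. Legal swaps occur at rate one. A legal swap can be undone, and it stays legal if vacancies are added.

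### 2.2 Characterization of Dynamical Arrest

Two configurations are in the same *class* if finitely many legal swaps lead from one to the other. A site is *frozen* if it is occupied throughout the class of $\omega$. The probability that a frozen site exists is nondecreasing in $\rho$. On the torus we set

$$\rho_c(L,M)=\sup\{\rho:\ \mathbb P(\text{some site is frozen})\le 1/2\}.$$

In *bootstrap percolation* the vacancies are initially infected, and a site with at least three infected neighbours becomes infected. A particle needs three vacant neighbours to move, so every site that is never infected is frozen.

### 2.3 Analytic Results

The rigorous results known to us concern $M=1$. For the KA model, $1-\rho_c(L,1)$ is of order $1/\log\log L$ [3], and the corresponding time scales are bounded in [6,7]. For bootstrap percolation, this order is due to Cerf and Cirillo [8], and the sharp constant $\lambda(3,3)\simeq0.4039$ to Balogh, Bollobás and Morris [9].

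For $s>0$ let $\beta_M(s)$ be the spectral radius of the matrix

$$T_{ab}=(-1)^b\binom Mb\exp\Big(-3sb+\frac{s\,ab}{M}\Big),\qquad 0\le a,b\le M,$$

and put

$$g_M=-\log\beta_M,\qquad \lambda_M=\int_0^\infty g_M(s)\,ds .$$

**Theorem 1.** *Fix $M\ge1$ and $\lambda>0$. Let $q=\lambda/\log\log L$ and $L\to\infty$.*

*(a) If $\lambda<\lambda_M$, the fraction of frozen sites tends to $1$ in probability.*

*(b) If $\lambda>\lambda_M$, then with probability tending to $1$ no site is frozen, and the class of $\omega$ contains a fraction $1-o(1)$ of the configurations with the same number of particles.*

*Consequently*

$$\rho_c(L,M)=1-\frac{\lambda_M+o(1)}{\log\log L}.$$

We prove (a) by bounding the infected set, so bootstrap percolation has the same sharp threshold.

**Theorem 2.** *For every $M$, every $\rho\in(0,1)$ and almost every layered lattice over $\mathbb Z^3$, the Bernoulli measure is ergodic for the KA dynamics and almost surely no site is frozen. Thus $\rho_c(M)=1$.*

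**Theorem 3.** *The constants $\lambda_M$ are positive, finite and strictly increasing in $M$, and*

$$\lim_{M\to\infty}\frac{\lambda_M}{M}=\frac{\zeta(3)-\mathrm{Li}_3(1/3)}2=\frac12\sum_{n\ge1}\frac{1-3^{-n}}{n^3}\simeq0.4266 .$$

For $M=1$ the characteristic equation of $T$ is $\beta^2=(1-e^{-2s})\beta+e^{-2s}(1-e^{-s})$, so $\lambda_1$ is the constant of [9].

We borrow frames from [3], the merging of droplets from [10], the variational bound from Holroyd [11], and the reduction to slabs from [8,9]. Three further points need new arguments. Infected regions need not be unions of fibres, and partly infected fibres must be controlled (Lemma 7). The convexity of $g_M$ can no longer be read from a closed formula (Lemma 1). Finally, the conservative dynamics must achieve the same constant as bootstrap percolation (Lemma 4).

We use two correlation inequalities for product measures. Increasing events are positively correlated (Harris [12]). The probability that several events are certified by disjoint sets of coordinates is at most the product of their probabilities (Reimer [13]). Constants may depend on $M$, and we often write $g,\beta$ for $g_M,\beta_M$.

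## 3 The Threshold Constant

### 3.1 A Covering Problem

Consider columns indexed by $\mathbb Z$, each with $M$ vertices. Join every two vertices in consecutive columns by an edge of weight $1/M$, and attach to each vertex a half-edge of weight $1$. An edge or half-edge of weight $r$ is open with probability $1-e^{-rs}$, independently. A vertex is *covered* if it meets an open one. Let $p_n(s)$ be the probability that all vertices of columns $1,\dots,n$ are covered.

Choose $a_i$ vertices in column $i$, for $1\le i\le n$. The edges and half-edges meeting them have total weight

$$3\sum_{i\le n}a_i-\frac1M\sum_{i<n}a_ia_{i+1}.\tag{3.1}$$

Inclusion-exclusion therefore gives $p_n=(T^{n+1})_{00}$. We set $f(s)=-M\log(1-e^{-s})$, which is integrable on $(0,\infty)$.

**Lemma 1.** *We have $\beta^{n+1}\le p_n\le\beta^n$. The function $g$ is nonincreasing and convex, and $0<g\le f$.*

*Proof.* Harris' inequality gives $p_{n+n'}\ge p_np_{n'}$, and independence gives $p_{n+n'+1}\le p_np_{n'}$. By Fekete's lemma, $b=\lim p_n^{1/n}$ exists and $b^{n+1}\le p_n\le b^n$. Clearly $b\le\beta$. For $n\ge3$, $\operatorname{tr}T^n$ is the covering probability of a ring of $n$ columns, so it lies in $[0,p_{n-1}]$. Hence $\beta=\limsup|\operatorname{tr}T^n|^{1/n}\le b$. Monotonicity is clear, $\beta^2\le p_1<1$, and the half-edges alone give $p_n\ge e^{-nf}$.

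For convexity we adapt the recursive coupling of Chen and Gu [14]. On a finite multigraph with half-edges, give each edge set $A$ the probability

$$\mu(A)=\frac1Z\prod_{e\in A}\gamma_e\prod_v\psi_v(\deg_Av),$$

where $\gamma_e>0$ and each $\psi_v$ is a positive log-concave sequence. Let $\mu^v$ be the measure with $\psi_v(\cdot)$ replaced by $\psi_v(\cdot+1)$. We claim that

$$0\le \mathbb E_\mu|A|-\mathbb E_{\mu^v}|A|\le1.\tag{3.2}$$

We use induction on the number of edges. If $v$ meets no edge, then $\mu^v=\mu$. Otherwise, the density $\mu^v/\mu$ is a nonincreasing function of $\deg_Av$, so some edge $e$ at $v$ has $\mu^v(e\in A)\le\mu(e\in A)$. Couple the two states of $e$ monotonically.

If the states agree, the conditional laws of the other edges have the form $\nu,\nu^v$, and induction applies. If they differ, let $\nu=\mu^v(\cdot\mid e\notin A)$. Under $\mu(\cdot\mid e\in A)$ the other edges have law $\nu^{v'}$, where $v'$ is the other end of $e$, or law $\nu$ if $e$ is a half-edge. Counting $e$, the difference of the means again lies in $[0,1]$. This proves (3.2).

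Applying (3.2) at the ends of an edge $e$ gives $\mathbb E_\mu(|A|-1\mid e\in A)\le\mathbb E_\mu(|A|\mid e\notin A)$. The left side is therefore at most $\mathbb E_\mu|A|$. Multiplying by $\mu(e\in A)$ and summing over $e$, we get

$$\mathbb E_\mu\big[|A|(|A|-1)\big]\le(\mathbb E_\mu|A|)^2.$$

When all $\gamma_e$ are proportional to $s$, this says that $(\log Z)''(s)\le0$.

Apply this to columns $1,\dots,n$, treating the edges that leave them as half-edges. Replace each edge or half-edge of weight $r$ by $k$ copies with $\gamma_e=rs/k$, and take $\psi_v=(\delta,1,1,\dots)$. As $\delta\to0$ and $k\to\infty$, $Z$ tends to $e^{cs}p_n(s)$, where $c$ is the total weight. So $p_n$ is log-concave and $g$ is convex. ∎

### 3.2 Strands

The lift of a straight base segment consists of $M$ disjoint paths, which we call *strands*. Consider a *prism*, that is, a bundle of parallel base lines of length $h$ indexed by their transverse coordinates $(i,j)$. A strand over $(i,j)$ is *blocked* if there is no vacancy on it and none among its neighbours over $(i+1,j)$ and $(i,j+1)$.

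Label the sites over each line by their strands. With these labels the transverse permutations are still independent and uniform, so the $h$ cross-sections are i.i.d. In particular, two given strands over adjacent lines fail to be adjacent at all of $r$ given positions with probability

$$(1-1/M)^r.\tag{3.3}$$

**Lemma 2.** *Fix $n$, and let $q\to0$ with $qh\to s>0$. The probability that no strand over $(1,1),\dots,(n,1)$ is blocked tends to $p_n(s)$.*

*Proof.* Choose $a_i$ strands over $(i,1)$. They are all blocked exactly when a certain set of sites in each cross-section is occupied. The size of this set is bounded, and its mean is (3.1). The probability is thus $(1-q\cdot(3.1)+O(q^2))^h$. Now apply inclusion-exclusion. ∎

### 3.3 Dependence on the Number of Layers

We prove Theorem 3. Lemma 1 already gives $0<\lambda_M<\infty$.

*Monotonicity.* Take columns of $M+1$ vertices. Let $Q_j$ be the probability of covering the first $M$ vertices of columns $1,\dots,n$ and the last vertex of columns $1,\dots,j$.

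The number $Q_0$ is a covering probability for columns of $M$ vertices, with edge weight $1/(M+1)$ and half-edge weight $1+2/(M+1)$. This model is obtained from the original $M$-vertex model as follows. From each edge, separate a parallel edge of weight $1/(M(M+1))$, and cut it into two independent half-edges of that weight. Given all other edges, such a cut matters only if both ends still need covering, and then it replaces a probability by its square. So $Q_0\le\beta_M^n$.

Next consider the event that everything meeting the last vertex of column $j$ is closed and that all half-edges of columns $j\pm1$ are open. It has probability $c=e^{-3s}(1-e^{-s})^{2M+2}$. It is independent of the covering of the other vertices outside columns $j\pm1$. Hence $Q_{j-1}-Q_j\ge cQ_{j-1}$. It follows that $\beta_{M+1}\le(1-c)\beta_M$, and so $\lambda_{M+1}>\lambda_M$.

*Large $M$.* The open edges between columns $i$ and $i+1$ can be generated by a Poisson number $N_i$ of marks, of mean $Ms$, with independent uniform endpoints. Therefore

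$$p_n=\mathbb E\prod_{i=1}^nF(N_{i-1}+N_i),\qquad F(k)=\frac{k!}{M^k}\,[t^k]\,(e^t-e^{-s})^M,$$

where $F(k)$ is the probability that $k$ marks and the half-edges cover a column. Define

$$\varphi(y)=y\log y-y+\inf_{t>0}\{\log(e^t-e^{-s})-y\log t\}.$$

Since $k!\le e(k+1)(k/e)^k$, we have $F(k)\le e(k+1)e^{M\varphi(k/M)}$. Conversely, $M^{-1}\log F(k)\to\varphi(y)$ when $k=My+O(1)$ and $y>0$. This follows from the local limit theorem for $M$ i.i.d. variables with generating function $x\mapsto(e^{tx}-e^{-s})/(e^t-e^{-s})$, where $t$ is the minimizer.

The minimizer increases with $y$ and satisfies $y=t/u$, where $u=1-e^{-s-t}$. Thus $\varphi'(y)=-\log u$ is decreasing, and $\varphi$ is concave. Choose $y$ so that $t=2s/u$. This means that $y=2s/u^2$ and

$$s=-\frac{u\log(1-u)}{2+u},\tag{3.4}$$

which determines a unique $u\in(0,1)$. The tangent to $\varphi$ at $y$ is $y'\mapsto\alpha-y'\log u$, with $\alpha=t-y+\log u$.

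Using $k+1\le Me^{k/M}$, we obtain $F(k)\le eMe^{M\alpha}(e^{1/M}/u)^k$. The Poisson generating function then gives

$$\limsup_{M\to\infty} M^{-1}\log\beta_M\le\alpha+s/u^2-s.$$

Forcing every $N_i$ to equal $k=\lfloor My/2\rfloor$ gives $\beta_M\ge\mathbb P(N_0=k)F(2k)$. The exponential rates of these two factors are $y\log u+s/u^2-s$ and $\alpha-y\log u$. The two bounds match, so

$$\frac{g_M(s)}M\longrightarrow-\log u+s\Big(\frac1u-1\Big)^2 .$$

Since $g_M/M\le-\log(1-e^{-s})$, dominated convergence applies. Integrating by parts, where the boundary terms vanish, and using (3.4) with $v=1-u$, we find

$$\lim_{M\to\infty}\frac{\lambda_M}M=\int_0^1\Big(\frac su+\frac{s^2(1-u)}{u^3}\Big)du=\int_0^1\Big(\frac{-\log v}{3-v}+\frac{v\log^2v}{(1-v)(3-v)^2}\Big)dv .$$

The first term integrates to $\mathrm{Li}_2(1/3)$. By the identity

$$\frac v{(1-v)(3-v)^2}=\frac1{4(1-v)}-\frac1{4(3-v)}-\frac3{2(3-v)^2},$$

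the second integrates to $\frac12\zeta(3)-\frac12\mathrm{Li}_3(1/3)-\mathrm{Li}_2(1/3)$. ∎

## 4 The Ergodic Phase

### 4.1 Framed Boxes

A *box* is a product of three base intervals, each of length at least $4$. On the torus we allow length $L$ and ignore the edges that wrap around the box. A box is *framed* if all sites over its six faces are vacant. It is *linked* if the lift of its interior is connected.

**Lemma 3.** *Let $B$ be linked. Two configurations in which $B$ is framed, which agree outside its lift and have equally many particles over it, are connected by legal swaps over $B$.*

*Proof.* It suffices to exchange the ends of one edge over interior points $x$ and $x+e_1$, leaving everything else unchanged. Let the lowest corner of $B$ be $(1,1,1)$.

A vacant plane at level $t$ can be moved to level $t+1$. To do so, swap all $M$ edges between $(i,j,t)$ and $(i,j,t+1)$, taking the interior pairs $(i,j)$ in lexicographic order. These swaps are legal because the fibres over $(i+1,j,t)$, $(i,j+1,t)$, $(i-1,j,t+1)$ and $(i,j-1,t+1)$ are vacant. In this way, bring the bottom face to level $x_3-1$.

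Within level $x_3$, a vacant line with second coordinate $j$ can now be moved to $j+1$, by swapping the interior fibres in order of increasing $i$. Each end of each edge has one vacant neighbour below it and one along its own line. Bring the line $j=1$ to $j=x_2-1$.

All sites over $x$ and $x+e_1$ now have vacant neighbours in the directions $-e_2$ and $-e_3$. Perform the desired swap. Then undo the earlier swaps, none of which touched or relied on these two fibres. ∎

Let $X$ be a planar base rectangle and $X^+$ its translate by a unit normal. Mark the vacancies over $X$. Then repeatedly mark any site over $X$ with at least two neighbours that are marked or are vacancies over $X^+$. We call $X$ *fillable* if all sites over it become marked.

**Lemma 4.** *Let $B$ be linked and framed, with largest side $n$ and at least $8Mn^2$ vacancies. Let $X$ be the rectangle just outside one face, and $X^+$ the next one. If $X$ is fillable, then $B\cup X$ can be framed by legal swaps over $B\cup X$.*

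*Proof.* We empty the occupied sites over $X$ in the order of marking, restoring the frame of $B$ each time. At most $Mn^2$ particles enter $B$, and its frame holds at most $6Mn^2$ vacancies. So whenever $B$ is framed, its interior holds at least $Mn^2$ vacancies. By Lemma 3 we can then make the two planes of $B$ nearest to $X$ vacant.

The next marked site has two vacant neighbours over $X\cup X^+$, so its particle can jump into this double plane. Every site of the double plane has at least three neighbours in it. The particle can therefore move freely there, and we take it to a site over the interior of $B$. This restores the frame. ∎

The vacancies over $X^+$ are never moved. On the torus $X^+$ may be the opposite face of $B$. It is then entirely vacant, which only helps.

### 4.2 Filling a Face

Fix $\varepsilon>0$ and let $q$ be small.

**Lemma 5.** *(i) On every fixed graph, a rectangle whose sides differ by at most one is fillable with probability at least $e^{-C/q}$.*

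*(ii) A square of side at least $q^{-2}$ is fillable with $\mathbb P$-probability at least $e^{-(2\lambda_M+\varepsilon)/q}$.*

*Proof.* Grow a fully marked rectangle from a corner, alternating the two directions. A new line of length $h$ becomes marked if each of its strands contains a vacancy. On every graph this has probability $(1-(1-q)^h)^M\ge e^{-f(qh)}$. Each length occurs at most twice, and $\sum_{h\ge1}f(qh)\le q^{-1}\int_0^\infty f$. This proves (i).

For (ii), fix a small $\delta$ and a large $w$. While the sides lie between $\delta/q$ and $1/(\delta q)$, add $w$ lines at a time. Require that the first $w-1$ lines carry no blocked strand, with $X^+$ playing the role of $j=2$, and that each strand of the last line contains a vacancy. An unblocked strand next to a fully marked line acquires a marked site, and is then marked entirely. So all $w$ lines become marked.

By Harris' inequality on each graph and Lemmas 1 and 2, the requirement has probability at least $\exp(-wg(qh)-f(qh)-o(1))$. The error is uniform in this range of $qh$, by compactness. Different steps use disjoint variables. The total probability is therefore at least

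$$\exp\Big[-\frac2q\Big(\int_\delta^{1/\delta}\big(g+f/w\big)+\int_0^\delta f+\int_{1/\delta}^\infty f+o(1)\Big)\Big],$$

which gives (ii). ∎

**Lemma 6.** *Let $n\ge n_0:=e^{(\lambda_M+\varepsilon)/q}$. A rectangle with sides in $\{n-1,n\}$ fails to be fillable with probability at most $e^{-c\log^2n}$, where $c=\lambda_M/2$.*

*Proof.* Put $k=\lceil\log^3n\rceil\ge q^{-2}$. The rectangle contains $\lfloor(n-1)/k\rfloor^2$ disjoint squares of side $k$. Each is fillable, independently, with probability at least $n^{-2+\gamma}$, where $\gamma=\varepsilon/(\lambda_M+\varepsilon)$. So none is fillable with probability at most $\exp(-n^{\gamma/2})$.

One fillable square grows to the whole rectangle if every strand segment of length $k$ contains a vacancy. This condition fails with probability at most $2Mn^2e^{-qk}\le2Mn^2e^{-\lambda_M\log^2n}$. ∎

### 4.3 Growth of a Framed Box

Let $B_0(x)$ be the cube of side $K=\lceil q^{-2}\rceil$ with lowest corner $x$. Form $B_1(x),B_2(x),\dots$ by adding one plane at a time, cyclically in the three positive directions. The *size* of the step from $B_i$ to $B_{i+1}$ is the largest side $n$ of $B_i$. The step is *good* if, in the initial configuration, $B_i$ has at least $8Mn^2$ vacancies and the added rectangle is fillable. By the Chernoff bound, the first condition fails with probability at most $e^{-n^2}$.

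Call $x$ an *$\ell$-seed* if $B_0(x)$ is vacant and linked, and all steps of size at most $\ell$ are good. Every box containing a linked box is linked. Swaps over $B_i$ change neither its number of vacancies nor the configuration outside it. So, starting from a seed, Lemma 4 frames the boxes one after another for as long as the steps are good.

By (3.3), applied to two adjacent interior lines, $B_0$ is linked with probability $1-o(1)$. By Lemma 6, with probability at least $1/2$ it is linked and all steps of size at least $n_0$ are good. On a fixed graph, all our conditions are increasing in the set of vacancies. Harris' inequality and Lemma 5(i) give, uniformly in $\ell\le\infty$,

$$\mathbb P(x\text{ is an }\ell\text{-seed})\ge\tfrac12\,q^{MK^3}\big(\tfrac12e^{-C/q}\big)^{3n_0}\ge e^{-C'n_0/q}.\tag{4.1}$$

*Proof of Theorem 1(b).* Take $\varepsilon<\lambda-\lambda_M$, so that $n_0/q=o(\log L)$ and the bound (4.1) is $L^{-o(1)}$. The torus contains at least $L$ disjoint cubes of side $\lceil\sqrt L\rceil+3$, so a $\sqrt L$-seed exists with probability $1-o(1)$. By Lemma 6 and a union bound, with probability $1-o(1)$ all steps of size above $\sqrt L$ are good, for every $x$. We can then frame the whole torus, viewed as a box with its corner at the seed.

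With probability $1-o(1)$, the reference box $[1,L]^3$ is linked and there are more than $12ML^2$ vacancies. Lemma 3 then lets us frame the reference box too. For a given graph and particle number, all configurations framing that box lie in one class, by Lemma 3 again. This class has no frozen site, and it contains $\omega$ with probability $1-o(1)$. Given the graph and the particle number, $\omega$ is uniform, so the relative size of the class tends to $1$ in probability. ∎

*Proof of Theorem 2.* Define seeds using a small $q_0\le q$. By monotonicity, the estimates obtained at $q_0$ remain valid at $q$. By (4.1) and the ergodic theorem, almost surely infinitely many of the points $x_k=(-k,-k,-k)$ are $\infty$-seeds.

Fix an edge $e$, and let $\omega^e$ be $\omega$ with the ends of $e$ exchanged. It has the same law as $\omega$. For large $k$, only the steps from $x_k$ of size at least $k/2$ can involve $e$. The probability that one of them is not good for $\omega^e$ is summable in $k$. By the Borel-Cantelli lemma, infinitely many $x_k$ are $\infty$-seeds for both configurations. Both can thus frame the same box containing $e$, and Lemma 3 puts them in the same class. That lemma also shows that no site is frozen.

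We finish as in [3]. An $L^2$ function invariant under the dynamics has zero Dirichlet form, so it is almost surely unchanged by legal swaps. By the above it is unchanged by every exchange along an edge. The graph is connected, so the function is invariant under finite permutations. It is constant by the Hewitt-Savage law. ∎

## 5 The Frozen Phase

### 5.1 Droplets in a Slab

We now work with bootstrap percolation. A *slab* is $\mathbb Z^2\times[1,w]$, with all sites over the two *walls* at levels $0$ and $w+1$ infected. For a finite connected base set $P$ in the slab, run the process only over $P$, starting from its vacancies and the walls. We call $P$ *self-filled* if every fibre over $P$ receives at least one infected site. This event is determined by $(\xi_x)_{x\in P}$.

The *shadow* of $P$ is the smallest rectangle of $\mathbb Z^2$ containing its projection. Let $I(R)$ be the probability that $R$ is the shadow of some self-filled set.

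We use the following *merging procedure*. Insert the infected sites one at a time, first the vacancies and then the others in order of infection. At each stage, the connected components of the base points carrying an inserted site are disjoint and self-filled. Each new base point joins at most six components.

If two consecutive columns of $R$ carry no vacancy, no site over them is ever infected. Indeed, such a site has at most one neighbour in a wall and one over another column. So if $R$ has sides $a\ge b$,

$$I(R)\le\big(1-(1-q)^{2Mwb}\big)^{\lfloor a/2\rfloor}.\tag{5.1}$$

Fix $\lambda<\lambda_M$. Choose $\varepsilon>0$ so small that $G(s)=(1-\varepsilon)g(s+\varepsilon)$ satisfies

$$\lambda':=\int_0^{1/\varepsilon}G>\lambda.$$

For an $a\times b$ rectangle $R$ put

$$W(R)=W(a,b)=\inf\int G(qy)\,dx+G(qx)\,dy,$$

where the infimum is over increasing staircase paths from $(0,0)$ to $(a,b)$. Since $G$ is nonincreasing, $W(a,b)\le G(0)(a+b)$. For $a'\le a$ and $b'\le b$ we also have

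$$W(a,b)\le W(a',b')+(a-a')G(qb')+(b-b')G(qa').\tag{5.2}$$

If $\max a_i\le a\le1+\sum a_i$ and $\max b_i\le b\le1+\sum b_i$, then

$$W(a,b)\le2G(0)+\sum_iW(a_i,b_i).\tag{5.3}$$

To see this, concatenate the paths, append a unit step in each direction, and truncate the coordinates at $a$ and $b$.

For $a\le b$ let $\Phi(a,b)=\frac2q\int_0^{qa}G+(b-a)G(qa)$, and extend $\Phi$ symmetrically. For $a<b$ we have $\partial_b\Phi=G(qa)$. By convexity, $\partial_a\Phi=G(qa)+q(b-a)G'(qa)\le G(qb)$ for almost every $a$. Integrating along a path gives $W\ge\Phi$.

Choose $D$ with $(D-1/\varepsilon)G(1/\varepsilon)\ge2\lambda'$. Distinguishing whether the shorter side exceeds $1/(\varepsilon q)$, we obtain

$$W(R)\ge2\lambda'/q\quad\text{whenever the longer side of }R\text{ is at least }D/q.\tag{5.4}$$

### 5.2 Barriers

Consider a prism with cross-section $(i,j)\in[1,w]^2$. Infect all sites over the four walls $i\in\{0,w+1\}$ and $j\in\{0,w+1\}$, and run the process inside. The prism is *crossed* if its base points carrying infected sites contain a path from $i=1$ to $i=w$.

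**Lemma 7.** *There is $w$ such that the following holds for small $q$ and all $1\le h\le3D/q$. There is an event $\mathcal B$, determined inside a prism of length $h$, with*

$$\mathbb P(\mathcal B^c)\le e^{-1-wG(qh)}.$$

*On $\mathcal B$ the prism is not crossed, even after it is prolonged at both ends by portions without vacancies.*

*Proof.* At each corner of the cross-section, measure $(i,j)$ from that corner and define blocked strands accordingly. Let $i^*$ be the least $i\ge2$ such that $(i,1)$ carries a blocked strand, or $\infty$ if there is none. Define $j^*$ in the same way from the lines $(1,j)$. Put $r=\lceil q^{-1/2}\rceil$, and let $\mathcal B$ be the event that the following conditions hold.

1. The positions of the vacancies along the prism are more than $5r$ from each other and from the ends.
2. Any two strands over adjacent lines are adjacent at least once in every $r$ consecutive positions.
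3. The values $i^*$ of any left corner and any right corner sum to at most $w-10$. The same holds for the values $j^*$ of any lower corner and any upper corner.

*Probability.* Condition 1 fails with probability $O(q^2hr+qr)=o(1)$. Condition 2 fails with probability $o(1)$, by (3.3).

If condition 3 fails for a pair of corners, there are $n,n'\ge0$ with $n+n'=w-13$ such that lines $2,\dots,n+1$ from the first corner and lines $2,\dots,n'+1$ from the second carry no blocked strand. These two events use disjoint variables. So along any sequence with $qh\to s\in[0,3D]$, Lemmas 1 and 2 give

$$\limsup\mathbb P(\mathcal B^c)\le8w\,\beta(s+\varepsilon)^{w-13}.$$

For $s=0$ this holds because with high probability there is no vacancy. Since $g(s+\varepsilon)\ge g(3D+\varepsilon)>0$, we can fix $w$ so that the right side is at most $e^{-2-wG(s)}$ for all such $s$. Compactness gives the stated bound.

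*A closed set.* Assume $\mathcal B$. At each corner choose blocked strands $\sigma$ over $(i^*,1)$ and $\sigma'$ over $(1,j^*)$. Let $A$ consist of the walls and, at each corner, the following sites:

- all sites over $[1,i^*-1]\times[1,j^*-1]$;
- all strands over $(i^*,1)$ and $(1,j^*)$ other than $\sigma$ and $\sigma'$.

By condition 3, each corner rectangle $[1,i^*]\times[1,j^*]$ is separated by at least ten lines from the other three and from the two far walls. The set $A$ is a union of strands. Near each corner, it contains the neighbours in the directions of decreasing $i$ and $j$ of each of its non-wall sites. Hence no site outside $A$ has three neighbours in $A$.

*Adding one vacancy.* Let $v\notin A$ be a vacancy at position $y_0$, and run the process from $A\cup\{v\}$. If the transverse sup-distance from $v$ to every corner rectangle is at least $3$, each neighbour of $v$ has at most one neighbour in $A$, and nothing happens.

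Otherwise use the coordinates of the nearby corner. The *predecessors* of a site are its neighbours in the directions of decreasing $i$ and $j$, together with its neighbour towards $y_0$ if its position differs from $y_0$. We claim that each newly infected site has all its predecessors already infected, and lies on the strand of $v$ or of one of the two predecessors of $v$.

Suppose this holds so far, and let $v'$ be the next site infected. It has an infected neighbour outside $A$, so its transverse distance from $v$ is at most $2$. Thus it is not adjacent to the other corner rectangles or to the far walls. Any neighbour of $v'$ that is not a predecessor of $v'$ has $v'$ as a predecessor. If such a neighbour is infected, it must therefore be $v$. There are two cases.

- If $v'$ is at position $y_0$, it needs both its predecessors and $v$. So it is a predecessor of $v$.
- Otherwise it needs all three of its predecessors. One of these lies on its own strand and outside $A$.

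This proves the claim.

None of the three strands is $\sigma$ or $\sigma'$, since these are blocked. Near the corner, the only lines whose two preceding lines lie wholly in $A$ are $(i^*,1)$, $(1,j^*)$ and those of $[1,i^*-1]\times[1,j^*-1]$. So for each of the three strands $\tau$ that is not in $A$, some preceding line carries a strand $\tau'$ that is not in $A$.

If $\tau$ passes through a predecessor of $v$, then $\tau'$ is none of the three strands and is never infected. By condition 2 and the claim, the infection on $\tau$ stays within $|y-y_0|<r$. If $\tau$ passes through $v$, then $\tau'$ has no infected site with $|y-y_0|\ge r$. In the same way, the infection on $\tau$ stays within $|y-y_0|<2r$.

*Adding all vacancies.* Each vacancy thus adds to $A$ a piece of transverse width at most $2$, within $2r$ of its position. By condition 1, different pieces are more than $r$ apart along the prism. The union of $A$ and all the pieces is therefore closed under the infection rule, and it contains the final infected set. Between the left and right corner rectangles there are ten consecutive values of $i$ where the prism contains only these isolated pieces. So it is not crossed. ∎

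From now on the slab thickness is this $w$.

### 5.3 The Cost of a Droplet

**Lemma 8.** *There is $C$ such that, for small $q$, $I(R)\le q^{-C}e^{-W(R)}$ for every $R$ with sides at most $3D/q$.*

*Proof.* Let $\theta=e^{1+wG(0)}$. Choose $\delta>0$ with $2Mw\delta\le e^{-4G(0)}$ and $\theta^2Mw\delta\le1/w$. Write $\phi(R)=a+b$ for an $a\times b$ rectangle. If $\phi(R)\le\delta/q$, then (5.1) gives

$$I(R)\le e^{-G(0)(a+b-2)}\le e^{2G(0)-W(R)}.$$

Otherwise, apply the merging procedure to a self-filled set with shadow $R$. Stop when a component first has a shadow $R'$ with $\phi(R')>\phi(R)-\delta/q$. Let $a',b'$ be the sides of $R'$. This component is formed from one point and at most six disjoint self-filled sets. Their shadows $R_i\subset R'$ satisfy $\phi(R_i)\le\phi(R)-\delta/q$.

Group the columns of $R$ to the left and right of $R'$ into at least $(a-a')/w-2$ disjoint prisms of width $w$ and length $b$. Do the same with the rows on the other two sides of $R'$. All these prisms are crossed, because the self-filled set joins opposite sides of $R$ and extra walls only help the infection.

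The *core* of a prism is its part facing $R'$, of length $b'$ or $a'$. The rest of it lies in the four corner regions of $R\setminus R'$. By Lemma 7 the following event $\mathcal D$ occurs: for every prism, either $\mathcal B$ fails in its core or the prism has a vacancy in a corner region.

Let $Y$ count the vacancies in the corner regions. Each lies in at most two prisms. The cores are disjoint from each other and from the corner regions, and the bound in Lemma 7 is at least $1/\theta$. Conditioning on the corner regions therefore gives

$$\mathbb P(\mathcal D)\le\theta^4\,\mathbb E[\theta^{2Y}]\,\exp\Big(-(a-a')\big(G(qb')+\tfrac1w\big)-(b-b')\big(G(qa')+\tfrac1w\big)\Big).$$

Since $b-b'\le\delta/q$,

$$\mathbb E[\theta^{2Y}]\le\exp\big(\theta^2qMw(a-a')(b-b')\big)\le e^{(a-a')/w}.$$

Together with (5.2), this gives $\mathbb P(\mathcal D)\le\theta^4e^{W(R')-W(R)}$.

The event $\mathcal D$ is independent of the variables in $R'\times[1,w]$. Reimer's inequality and (5.3) now yield

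$$I(R)\le\theta^4e^{2G(0)}e^{-W(R)}\sum_{R',(R_i)}\ \prod_iI(R_i)\,e^{W(R_i)}.$$

The sum has $O(q^{-28})$ terms. So if the lemma holds with exponent $C_k$ for $\phi\le k\delta/q$, it holds with exponent $6C_k+29$ for $\phi\le(k+1)\delta/q$. At most $\lceil6D/\delta\rceil$ rounds are needed, a number independent of $q$. ∎

Call a self-filled set *small* if both sides of its shadow are less than $D/q$. By the merging procedure, a self-filled set that is not small contains one whose shadow has its longer side in $[D/q,3D/q]$. Lemma 8 and (5.4) give

$$\mathbb P\big(\text{a }3n\times3n\times w\text{ region contains a self-filled set that is not small}\big)\le n^2q^{-C'}e^{-2\lambda'/q}.\tag{5.5}$$

For small sets define

$$\chi=\sum_{R\ni0}w\,|R|\,I(R),$$

where the sum is over rectangles with sides less than $D/q$. For any point $x$ of the slab, $\chi$ bounds the sum over $y$ of the probability that $x$ and $y$ lie in a common small self-filled set. Let $a$ be the longer side of $R$. Since a vacancy is needed, and by (5.1),

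$$I(R)\le\min\big\{Mwa^2q,\ (1-e^{-4MwD})^{\lfloor a/2\rfloor}\big\}.$$

Dominated convergence shows that $\chi\to0$ as $q\to0$.

### 5.4 From Slabs to the Torus

*Proof of Theorem 1(a).* Choose $\lambda''\in(\lambda,\lambda')$ and put

$$n=\lceil e^{\lambda''/q}\rceil=\lceil(\log L)^{\lambda''/\lambda}\rceil,\qquad k=\lceil3\log n\rceil.$$

A *stack* consists of $k$ consecutive $3n\times3n\times w$ regions. In each region we run the process separately, with its own walls. The stack is *crossed* if the base points carrying infected sites connect its bottom to its top.

By (5.5), with probability $1-o(1)$ all components in the $k$ regions are small. A crossing then yields a chain of $k$ distinct small components. They contain points $x_i,y_i$, for $1\le i\le k$, with $x_1$ in the bottom plane and $x_{i+1}$ adjacent to $y_i$. The components are disjoint in the base, so Reimer's inequality bounds the probability of such a chain by $9n^2(6\chi)^k=o(1)$. Hence a stack is crossed with probability at most $1/2$.

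Now run the process on the torus. Suppose that the base points carrying infected sites have a component of sup-norm diameter at least $n$. The merging procedure gives a connected set, self-filled without walls, of diameter between $n$ and $2n$. This set lies in a cube of side $3n$ and forces $\lfloor n/(kw)\rfloor$ consecutive stacks to be crossed in one direction. Disjoint stacks are independent, so the probability of this is at most

$$3L^3\,2^{-\lfloor n/(kw)\rfloor}.$$

This tends to $0$ because $n/(k\log L)\to\infty$.

Finally, fix a base point $x$. Suppose that its fibre contains an infected site and that its component has diameter less than $n$. That infection is generated within distance $n$ of $x$. It therefore also occurs in a $3n\times3n\times w$ region with walls centred at $x$. So $x$ belongs to a self-filled set of that region, which has probability at most $\chi+o(1)=o(1)$ by (5.5).

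The expected fraction of infected sites thus tends to $0$, and all other sites are frozen. ∎

## 6 Conclusions

No finite number of layers restores the Bethe transition of the KA model, so the critical densities fitted in [1] are not ergodicity thresholds of the infinite system. The decrease with $M$ observed there has an exact counterpart in finite volume: $(1-\rho_c(L,M))\log\log L$ converges to $\lambda_M$, which is strictly increasing and asymptotically linear in $M$. Equivalently, the length above which the system is ergodic is

$$\exp\exp\frac{\lambda_M+o(1)}{1-\rho}\qquad(\rho\to1).$$

These statements take $L\to\infty$ at fixed $M$. They give no quantitative prediction at simulated sizes, and they do not describe the crossover to Bethe behaviour when $M$ grows with $L$.

## References

[1] R. Boccagna, *A multispin algorithm for the Kob-Andersen stochastic dynamics on regular lattices*, arXiv:1710.05155.

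[2] W. Kob, H. C. Andersen, Phys. Rev. E **48** (1993), 4364.

[3] C. Toninelli, G. Biroli, D. S. Fisher, *Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics*, J. Stat. Phys. **120** (2005), 167.

[4] A. Altieri, M. C. Angelini, C. Lucibello, G. Parisi, F. Ricci-Tersenghi, T. Rizzo, *Loop expansion around the Bethe approximation through the M-layer construction*, J. Stat. Mech. (2017), 113303.

[5] T. Rizzo, *Fate of the hybrid transition of bootstrap percolation in physical dimension*, arXiv:1807.08066.

[6] F. Martinelli, A. Shapira, C. Toninelli, *Diffusive scaling of the Kob-Andersen model in $\mathbb Z^d$*, arXiv:1904.11078.

[7] A. Ertul, A. Shapira, *Self-diffusion coefficient in the Kob-Andersen model*, Electron. Commun. Probab. **26** (2021), no. 3.

[8] R. Cerf, E. N. M. Cirillo, *Finite size scaling in three-dimensional bootstrap percolation*, Ann. Probab. **27** (1999), 1837.

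[9] J. Balogh, B. Bollobás, R. Morris, *Bootstrap percolation in three dimensions*, Ann. Probab. **37** (2009), 1329.

[10] M. Aizenman, J. L. Lebowitz, *Metastability effects in bootstrap percolation*, J. Phys. A **21** (1988), 3801.

[11] A. E. Holroyd, *Sharp metastability threshold for two-dimensional bootstrap percolation*, Probab. Theory Relat. Fields **125** (2003), 195.

[12] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. **56** (1960), 13.

[13] D. Reimer, *Proof of the van den Berg-Kesten conjecture*, Combin. Probab. Comput. **9** (2000), 27.

[14] Z. Chen, Y. Gu, *Fast sampling of b-matchings and b-edge covers*, arXiv:2304.14289.
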